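# Matching by descents in finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite Coxeter group of rank $n$ has as many elements with $k$ descents as with $n-k$ descents. We show that, for $k\le n/2$, these two sets can always be matched by a bijection which goes up in the weak order, and that they can be joined by disjoint chains which gain one descent at each step. This solves a matching problem arising from the work of Nyman and Swartz. The proof is the same for all types and applies to every simple polytope. For the symmetric group such chains are known to exist inside the shard intersection order. In the last section we show that this is false in Types $E_7$ and $E_8$. The shard intersection orders of these two groups are not strongly Sperner and have no symmetric chain decomposition.

## 0. Introduction

Let $W$ be a finite Coxeter group of rank $n$ and let $\mathcal D_k$ be the set of elements of $W$ with $k$ descents. The Eulerian numbers $|\mathcal D_k|$ are symmetric and unimodal. This paper is about whether these two facts can be realized by maps which go up in the weak order.

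(A) For $k\le n/2$, is there a bijection $\varphi\colon\mathcal D_k\to\mathcal D_{n-k}$ with $w\le\varphi(w)$ for all $w$? For $k<n/2$, is there an injection $\mathcal D_k\to\mathcal D_{k+1}$ with the same property?

The problem comes from the work of Nyman and Swartz on geometric lattices [NS, §5] and of Swartz on finite buildings [Sw], where maps of this kind give inequalities between $h$-numbers. The obvious bijection $w\mapsto ww_0$, where $w_0$ is the longest element, is of no use, since $w\le ww_0$ only when $w=1$.

For the symmetric group the answer is yes, by the valley hopping of Foata and Strehl [FS], and more is true. Reading's shard intersection order $\Psi(W)$ [Re] is a lattice structure on $W$ which is graded by the number of descents and whose relations all hold in the weak order. Petersen [Pe] decomposed $\Psi(W)$ in Type A into symmetrically placed Boolean lattices, and hence into symmetric chains. The lattice $\Psi(W)$ also contains the noncrossing partition lattice, which has a symmetric chain decomposition in every type [SU], [Rn], [Mu]. So there is a second, stronger question.

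(B) Does $\Psi(W)$ always have a symmetric chain decomposition? Is it at least strongly Sperner?

We answer both questions. The answer to (A) is yes for every finite Coxeter group (Theorem 2.2). The answer to both parts of (B) is no (Theorem 3.5).

Section 1 proves a matching theorem for the vertices of a simple polytope. In Section 2 this is converted into a statement about chambers and descents. Section 3 counts the shards and the rays in the hyperplane of the highest root and shows that in Types $E_7$ and $E_8$ there are more shards than rays.

*Remarks on the results in this paper*

(1) The use of the hard Lefschetz theorem to produce disjoint chains is due to Stanley [St2]. Applying it to ideals and quotients to get inequalities is also a known technique, see [St3] and [BE]. The basis in (1.3) is the shelling basis of Kind and Kleinschmidt [KK]. What we need is that multiplication is triangular in this basis for the partial order given by monotone paths, and not only for one shelling order.

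(2) The grading here is by descents. The Sperner problem for the weak order graded by length, solved in Type A by Gaetz and Gao [GG], is a different problem.

(3) We do not prove that the chains of Theorem 2.2 can be assembled into a single partition of $W$ into symmetric chains. We also do not decide whether $\Psi(E_7)$ and $\Psi(E_8)$ have the ordinary Sperner property.

## 1. Monotone paths on simple polytopes

**(1.1) Notations.** Let
$$Q=\{y\in\mathbb R^n \mid \langle \nu_F,y\rangle\le c_F\ \text{ for all facets } F\}$$
be a simple polytope of dimension $n$ with vertex set $V$. Let $f$ be a linear function which is not constant on any edge. Write $u\le v$ if there is an edge path from $u$ to $v$ along which $f$ increases. The *index* of a vertex is the number of edges which go down from it. Let $V_k$ be the set of vertices of index $k$.

Every face $G$ has a unique lowest vertex, and this is the only vertex of $G$ from which no edge of $G$ goes down. By following edges downward we see that
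$$\text{if $u$ is the lowest vertex of $G$ then $u\le v$ for all vertices $v$ of $G$.}\tag{$*$}$$
The corresponding statement holds for highest vertices.

Since $Q$ is simple, any set of edges at a vertex spans a face. Let $G_v^+$ be the face spanned by the edges which go up from $v$, and let $G_v^-$ be the face spanned by those which go down. Then $v$ is the lowest vertex of $G_v^+$, and every face with lowest vertex $v$ is contained in $G_v^+$. If $v\in V_k$ then $G_v^+$ has codimension $k$ and $G_v^-$ has dimension $k$.

**(1.2) The algebra of $Q$.** Let $A=\bigoplus_k A_k$ be the quotient of the polynomial ring $\mathbb R[x_F]$, with one variable of degree 1 for each facet, by the relations
$$x_{F_1}\cdots x_{F_r}=0\quad\text{if } F_1\cap\dots\cap F_r=\emptyset,
\qquad\qquad \sum_F\langle\nu_F,y\rangle\, x_F=0\quad\text{for } y\in\mathbb R^n.$$
Put $\omega=\sum_F c_Fx_F$. We use the following theorem. Parts (a) and (b) are the standard Cohen–Macaulay and Gorenstein properties of the face ring. Part (c) is due to Stanley [St1] for rational polytopes and to McMullen [Mc] in general; see also [FK].

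**Theorem.**

(a) *$\dim A_k=|V_k|$ for all $k$.*

(b) *The multiplication $A_k\times A_{n-k}\to A_n\cong\mathbb R$ is a nondegenerate pairing.*

(c) *For $k\le n/2$, multiplication by $\omega^{n-2k}$ is an isomorphism $A_k\to A_{n-k}$.*

Let $0\le i\le j\le n$. If $i+j\le n$ then $\omega^{j-i}\colon A_i\to A_j$ is injective, because it is the first factor of the isomorphism $A_i\to A_{n-i}$. If $i+j\ge n$ then it is surjective, because it is the last factor of the isomorphism $A_{n-j}\to A_j$. In both cases
$$\operatorname{rank}\bigl(\omega^{j-i}\colon A_i\to A_j\bigr)=\min(|V_i|,|V_j|).\tag{$**$}$$
In particular, the numbers $|V_k|$ are symmetric and unimodal.

**(1.3) A triangular basis.** For a nonempty face $G$ let $x_G=\prod_{F\supseteq G}x_F$, and for a vertex $v$ let
$$e_v=x_{G_v^+}.$$
The degree of $e_v$ is the index of $v$.

**Proposition.** *The elements $e_v$, $v\in V$, form a basis of $A$, and for every vertex $u$,*
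$$Ae_u\subseteq \operatorname{span}\{e_v\mid v\ge u\}.$$

*Proof.* Assume, by downward induction, that the inclusion holds for all vertices $u'>u$.

The normals of the $n$ facets through $u$ are a basis of $\mathbb R^n$. So the linear relations express the variables of these facets in terms of the others, and $A$ is generated by the $x_F$ with $u\notin F$. Thus
$$Ae_u=\mathbb Re_u+\sum_{F\not\ni u}A\,x_Fe_u.$$

Let $F$ be a facet which does not contain $u$, and put $G=F\cap G_u^+$. If $G$ is empty then $x_Fe_u=0$. Otherwise $x_Fe_u=x_G$, since $Q$ is simple. The lowest vertex $u'$ of $G$ lies in $G_u^+$ and is different from $u$, so $u'>u$ by $(*)$. Since $G\subseteq G_{u'}^+$, the monomial $x_G$ is a multiple of $e_{u'}$. Hence
$$A\,x_Fe_u\subseteq Ae_{u'}\subseteq\operatorname{span}\{e_v\mid v\ge u'\},$$
and the inclusion for $u$ follows.

If $u$ is the lowest vertex of $Q$ then $e_u=1$. So the $e_v$ span $A$, and they are a basis by Theorem 1.2(a). ∎

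**(1.4) The matching theorem.**

**Theorem.** *Let $0\le i\le j\le n$ and let $m=\min(|V_i|,|V_j|)$.*

(a) *There are $m$ pairwise disjoint chains $v_i<v_{i+1}<\dots<v_j$ with $v_k\in V_k$.*

(b) *There are distinct $u_1,\dots,u_m\in V_i$ and distinct $z_1,\dots,z_m\in V_j$ such that $G^+_{u_p}\cap G^-_{z_p}\neq\emptyset$ for every $p$. This condition implies $u_p\le z_p$.*

*Proof.* (a) We may assume $i<j$. Let $M_k$ be the matrix of $\omega\colon A_k\to A_{k+1}$, so that
$$\omega e_u=\sum_{v\in V_{k+1}}M_k(u,v)\,e_v\qquad\text{for } u\in V_k.$$
By Proposition 1.3, $M_k(u,v)=0$ unless $u<v$.

By $(**)$ the product $M_iM_{i+1}\cdots M_{j-1}$ has a nonzero $m\times m$ minor. The Cauchy–Binet formula then gives $m$-element sets $S_k\subseteq V_k$, for $i\le k\le j$, such that each submatrix $M_k[S_k,S_{k+1}]$ has nonzero determinant. A nonzero term of this determinant is a bijection $\varphi_k\colon S_k\to S_{k+1}$ with $u<\varphi_k(u)$ for all $u\in S_k$. Composing these bijections gives the chains.

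(b) Proposition 1.3, applied to $-f$, shows that the elements $e'_z=x_{G_z^-}$, $z\in V_j$, form a basis of $A_{n-j}$. By Theorem 1.2(b) and $(**)$, the matrix
$$\bigl(e_u\,\omega^{j-i}\,e'_z\bigr)_{u\in V_i,\ z\in V_j},$$
with entries in $A_n\cong\mathbb R$, has rank $m$. If $G_u^+\cap G_z^-=\emptyset$ then $e_ue'_z=0$. So a nonzero term of a nonzero $m\times m$ minor gives the required pairs. Finally, any vertex $v$ of $G_u^+\cap G_z^-$ satisfies $u\le v\le z$ by $(*)$. ∎

**(1.5) The Sperner property.** A finite graded poset is *strongly Sperner* if, for every $r$, no union of $r$ antichains is larger than the union of the $r$ largest ranks. By [St2, Lemma 1.1], a rank symmetric graded poset of rank $n$ is rank unimodal and strongly Sperner if and only if, for each $k\le n/2$, all the elements of rank $k$ can be joined to elements of rank $n-k$ by pairwise disjoint saturated chains.

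Let $\preceq$ be the order on $V$ generated by those relations $u<v$ in which the index increases by exactly 1.

**Corollary.** *The poset $(V,\preceq)$ is graded by the index. It is rank symmetric, rank unimodal and strongly Sperner.*

*Proof.* Let $u\in V_k$ with $k<n$. By Theorem 1.2(b) some product $x_Fe_u$ is nonzero, so by Proposition 1.3 there is $v\in V_{k+1}$ with $u<v$. Replacing $f$ by $-f$ shows that every vertex of index $k>0$ lies above one of index $k-1$. Thus every maximal chain of $(V,\preceq)$ meets every $V_k$. Now apply Theorem 1.4(a) and the criterion above. ∎

## 2. Chambers and descents

**(2.1) The polytope of a Coxeter group.** Let $R\subseteq\mathbb R^n$ be the root system of $W$, with positive roots $R^+$, simple reflections $S$ and length function $\ell$. Let $H_\alpha$ be the hyperplane orthogonal to $\alpha$, and let
$$C=\{x\in\mathbb R^n\mid\langle x,\alpha\rangle>0\text{ for all }\alpha\in R^+\}$$
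be the fundamental chamber. The *weak order* is generated by the relations $w<ws$ for $s\in S$ with $\ell(ws)>\ell(w)$. Put
$$D(w)=\{s\in S\mid \ell(ws)<\ell(w)\}\qquad\text{and}\qquad \mathcal D_k=\{w\in W\mid |D(w)|=k\}.$$
For $J\subseteq S$ let $W_J$ be the subgroup generated by $J$.

Let $Q$ be the Minkowski sum of the segments $[-\alpha,\alpha]$, $\alpha\in R^+$. Its normal fan is the fan cut out by the hyperplanes $H_\alpha$. The chambers are simplicial cones, so $Q$ is simple. The vertex belonging to the chamber $wC$ is $\sum_{\alpha\in R^+}\varepsilon_\alpha\alpha$, where $\varepsilon_\alpha$ is the sign of $\alpha$ on $wC$. We label this vertex by $w$. The edges of $Q$ then join $w$ to $ws$, $s\in S$, and the vertex sets of the faces are the cosets $wW_J$.

Fix $x_0\in C$ and let $f(y)=-\langle x_0,y\rangle$. If $\ell(ws)>\ell(w)$ then in going from $wC$ to $wsC$ exactly one sign $\varepsilon_\alpha$ changes, from $+$ to $-$. So $f$ increases by $2\langle x_0,\alpha\rangle>0$. It follows that

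(a) the order of (1.1) is the weak order,

(b) $V_k=\mathcal D_k$, and

(c) the faces $G_w^+$ and $G_w^-$ have vertex sets $wW_{S\setminus D(w)}$ and $wW_{D(w)}$.

**(2.2) Matchings in the weak order.** Theorem 1.4 now gives the answer to question (A).

**Theorem.** *Let $W$ be a finite Coxeter group of rank $n$ and let $0\le i\le j\le n-i$.*

(a) *There are $|\mathcal D_i|$ pairwise disjoint chains $w_i<w_{i+1}<\dots<w_j$ in the weak order with $w_k\in\mathcal D_k$.*

(b) *There is an injection $\varphi\colon\mathcal D_i\to\mathcal D_j$ such that, for all $w\in\mathcal D_i$,*
$$w\le\varphi(w)\qquad\text{and}\qquad wW_{S\setminus D(w)}\cap\varphi(w)W_{D(\varphi(w))}\ne\emptyset .$$
*It is a bijection when $j=n-i$.*

*Remark.* The construction of $Q$ and $f$ applies to any simplicial arrangement of real hyperplanes with a chosen base chamber $C$. So the chains and matchings exist in the poset of regions of every such arrangement. The number of descents of a chamber is then the number of its walls which separate it from $C$.

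**(2.3) Buildings.** Let $q_s$, $s\in S$, be variables with $q_s=q_t$ when $s$ and $t$ are conjugate. Put $q_w=q_{s_1}\cdots q_{s_p}$ for a reduced word $w=s_1\cdots s_p$, and let
$$h_k(q)=\sum_{w\in\mathcal D_k}q_w.$$

**Corollary.** *If $i\le j\le n-i$ then $h_j(q)-h_i(q)$ is a polynomial in the variables $q_s-1$ with nonnegative integer coefficients.*

*Proof.* Each $q_w$ is such a polynomial, with constant term 1. If $u\le v$ then $q_v-q_u=q_u(q_{u^{-1}v}-1)$ is also such a polynomial. Sum these differences over the pairs $(w,\varphi(w))$ of Theorem 2.2(b), and add the $q_v$ for those $v\in\mathcal D_j$ which are not in the image of $\varphi$. ∎

When the $q_s$ are the parameters of a finite building of type $W$, the numbers $h_k(q)$ form its $h$-vector [Bj]. So the corollary is a coefficientwise form of the inequalities $h_i\le h_j$ which Swartz [Sw] obtained from convex ear decompositions.

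## 3. The shard intersection order in Type E

**(3.1) Shards.** The following definitions and facts are from [Re].

Two distinct reflecting hyperplanes $H$ and $H'$ determine a rank two subarrangement, consisting of all reflecting hyperplanes which contain $H\cap H'$. Its *basic* hyperplanes are the two walls of its chamber containing $C$. One says that $H'$ *cuts* $H$ if $H'$ is basic and $H$ is not. The *shards* of $H$ are the closures of the connected components of
$$H\setminus\bigcup_{H'\text{ cuts }H}H'.$$

The *shard intersection order* $\Psi(W)$ is the set of all intersections of shards, ordered by reverse inclusion. Its elements are closed convex cones, and each is a union of faces of chambers. It is a graded lattice in which the rank of a cone is its codimension. There is a bijection $\psi\colon W\to\Psi(W)$ such that $\psi(w)$ has rank $|D(w)|$ and such that $\psi(u)\supseteq\psi(v)$ implies $u\le v$. In particular, $\Psi(W)$ has $|\mathcal D_k|$ elements of rank $k$.

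**(3.2) A necessary condition.** A *ray* is a one dimensional face of a chamber. For a reflecting hyperplane $H$, let $a(H)$ be the number of shards of $H$ and let $r(H)$ be the number of rays contained in $H$.

**Proposition.** *Let $n\ge3$. There is a union of $n-2$ antichains of $\Psi(W)$ whose size is at least*
$$(\text{the sum of the } n-2 \text{ largest rank sizes})+a(H)-r(H).$$

*Proof.* Let $X$ consist of

(a) the elements of rank 1 which are contained in $H$,

(b) all elements of ranks $2,\dots,n-2$, and

(c) the elements of rank $n-1$ which are not contained in $H$.

Every element above a shard of $H$ is contained in $H$. So no chain of $X$ meets both rank 1 and rank $n-1$. Hence the chains of $X$ have at most $n-2$ elements, and $X$ is a union of $n-2$ antichains.

An element of rank $n-1$ is either a ray or the union of two opposite rays. Two such elements which share a ray are comparable, and so they are equal. Thus at most $r(H)$ elements of rank $n-1$ are contained in $H$, and
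$$|X|\ge \sum_{k=2}^{n-1}|\mathcal D_k|+a(H)-r(H).$$
The numbers $|\mathcal D_k|$ are symmetric and unimodal, so the sum on the right is the sum of the $n-2$ largest of them. ∎

**(3.3) The hyperplane of the highest root.** Assume from now on that $R$ is irreducible and simply laced, with $\langle\alpha,\alpha\rangle=2$ for all roots. Let $\theta$ be the highest root.

*Rays.* The rays form one orbit for each $s\in S$. The orbit for $s$ has $|W:W_{S\setminus s}|$ elements, and each of them lies in $N_s$ reflecting hyperplanes, where $N_s$ is the number of reflections in $W_{S\setminus s}$. Since $W$ is transitive on the reflecting hyperplanes,
$$r(H_\theta)=\frac1{|R^+|}\sum_{s\in S}|W:W_{S\setminus s}|\,N_s.$$

In Type $E_7$ we have $|W|=2903040$ and $|R^+|=63$, and the data are as follows.

| $W_{S\setminus s}$ | $D_6$ | $A_6$ | $A_5A_1$ | $A_3A_2A_1$ | $A_4A_2$ | $D_5A_1$ | $E_6$ |
|---|---|---|---|---|---|---|---|
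| index | 126 | 576 | 2016 | 10080 | 4032 | 756 | 56 |
| $N_s$ | 30 | 21 | 16 | 10 | 13 | 21 | 36 |

In Type $E_8$ we have $|W|=696729600$ and $|R^+|=120$, and the data are as follows.

| $W_{S\setminus s}$ | $D_7$ | $A_7$ | $A_6A_1$ | $A_4A_2A_1$ | $A_4A_3$ | $D_5A_2$ | $E_6A_1$ | $E_7$ |
|---|---|---|---|---|---|---|---|---|
| index | 2160 | 17280 | 69120 | 483840 | 241920 | 60480 | 6720 | 240 |
| $N_s$ | 42 | 28 | 22 | 14 | 16 | 23 | 37 | 63 |

Therefore
$$r(H_\theta)=\frac{219240}{63}=3480\ \text{ in Type }E_7,\qquad r(H_\theta)=\frac{14394480}{120}=119954\ \text{ in Type }E_8.$$

*Shards.* If $\alpha\ne\theta$ is a positive root then $\langle\alpha,\theta\rangle$ is 0 or 1. In the first case $H_\alpha$ and $H_\theta$ are the only hyperplanes of their rank two subarrangement, and both are basic. In the second case the positive roots in the span of $\alpha$ and $\theta$ are $\alpha$, $\theta-\alpha$ and $\theta$, and the basic hyperplanes are $H_\alpha$ and $H_{\theta-\alpha}$. So $a(H_\theta)$ is the number of regions of the arrangement
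$$\mathcal B=\{H_\alpha\cap H_\theta\mid \alpha\in R,\ \langle\alpha,\theta\rangle=1\}\qquad\text{in } H_\theta.$$
This description does not refer to $R^+$. Since $W$ is transitive on $R$, we may count the regions with any root in place of $\theta$.

Realize $E_8$ as the set of vectors $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs [Bou]. Take $\theta=\frac12(1,\dots,1)$. The roots $\alpha$ with $\langle\alpha,\theta\rangle=1$ are the $\varepsilon_i+\varepsilon_j$ and the $\theta-\varepsilon_i-\varepsilon_j$. These two families give the same hyperplanes in $H_\theta$. Let
$$\mathcal T_m=\{\,x_i+x_j=0\mid 1\le i<j\le m\,\}\qquad\text{and}\qquad L_m=\{x_1+\dots+x_m=0\}$$
be the *threshold arrangement* and the sum zero hyperplane in $\mathbb R^m$.

(a) In Type $E_8$, $\mathcal B$ is the restriction of $\mathcal T_8$ to $L_8$.

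(b) The system $E_7$ consists of the roots orthogonal to $\varepsilon_7-\varepsilon_8$, and it contains $\theta$. Here $H_\theta=L_8\cap\{x_7=x_8\}$, with coordinates $x_1,\dots,x_6$. The roots $\varepsilon_i+\varepsilon_j$ which lie in $E_7$ are those with $i<j\le6$, together with $\varepsilon_7+\varepsilon_8$. The last of these gives the hyperplane $x_1+\dots+x_6=0$. So $\mathcal B=\mathcal T_6\cup\{L_6\}$.

**(3.4) Regions of the threshold arrangement.** Let $p_m$ be the number of ordered set partitions of $\{1,\dots,m\}$. Call a sequence of signs $\eta=(\eta_1,\dots,\eta_{m-1})$ a *ballot sequence* if all of its partial sums are nonnegative. If the maximal runs of equal signs in $\eta$ have lengths $c_1,\dots,c_k$, the *type* of $\eta$ is $(c_1,\dots,c_{k-1},c_k+1)$, and we put
$$M(\eta)=\frac{m!}{c_1!\cdots c_{k-1}!\,(c_k+1)!}.$$
Let $b_m$ be the sum of $M(\eta)$ over all ballot sequences of length $m-1$. Part (a) of the next proposition is the known count of labelled threshold graphs [BP]. We include its proof because part (b) depends on it.

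**Proposition.** *Let $m\ge2$.*

(a) *The arrangement $\mathcal T_m$ has $t_m=2(p_m-mp_{m-1})$ regions.*

(b) *If $m$ is even, exactly $t_m-2b_m$ of these regions meet $L_m$.*

*Proof.* (a) Call $x\in\mathbb R^m$ *generic* if the $|x_i|$ are distinct and nonzero. List the coordinates of a generic $x$ by decreasing absolute value, as
$$\eta_1y_1,\ \dots,\ \eta_my_m,\qquad y_1>\dots>y_m>0,\quad \eta_p=\pm1.$$
Group the first $m-1$ indices into blocks $B_1,\dots,B_k$ according to the runs of $\eta=(\eta_1,\dots,\eta_{m-1})$, and add the last index to $B_k$. Give each block the sign of its run. We obtain an ordered set partition with alternating signs and with $|B_k|\ge2$, and every such signed partition occurs.

If $i\in B_p$ and $j\in B_q$, with $i\neq j$ and $p\le q$, then $x_i+x_j$ has the sign of $B_p$. So the signed partition determines the region of $x$.

Conversely, $B_1$ is the set of those $i$ for which all the sums $x_i+x_j$, $j\ne i$, have the same sign, and this is the sign of $B_1$. Indeed, an index outside $B_1$ sees this sign in its sums with $B_1$. It sees the opposite sign in some other sum, because at least two indices lie outside $B_1$. Removing $B_1$ and repeating, we recover the signed partition from the region.

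There are $p_m-mp_{m-1}$ ordered set partitions whose last block is not a singleton, and each has two choices of signs. This proves (a). It also shows that $\eta$ depends only on the region, and that exactly $M(\eta)$ regions have a given sequence $\eta$.

(b) Put $\sigma_p=\eta_1+\dots+\eta_p$ and $y_{m+1}=0$. For generic $x$,
$$x_1+\dots+x_m=\sum_{p=1}^m\sigma_p\,(y_p-y_{p+1}).$$
The differences $y_p-y_{p+1}$ may be given arbitrary positive values without leaving the region. So if $\sigma_1,\dots,\sigma_{m-1}$ take both positive and negative values, then the region meets $L_m$.

Suppose that $\eta$ is a ballot sequence. Since $m-1$ is odd we have $\sigma_{m-1}\ge1$, and so $\sigma_m\ge0$ for either value of $\eta_m$. Then $x_1+\dots+x_m\ge0$ at all generic points of the region, and hence on the whole region. The region is open, so it does not meet $L_m$. The same holds if $-\eta$ is a ballot sequence. Thus exactly $2b_m$ regions miss $L_m$. ∎

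We have $p_5=541$, $p_6=4683$, $p_7=47293$ and $p_8=545835$. Therefore
$$t_6=2874\qquad\text{and}\qquad t_8=334982.$$

The $\binom52=10$ ballot sequences of length 5 are listed below by type.

| type | 6 | 42 | 33 | 114 | 213 | 222 | 312 | 1122 | 2112 | 11112 |
|---|---|---|---|---|---|---|---|---|---|---|
| $M$ | 1 | 15 | 20 | 30 | 60 | 90 | 60 | 180 | 180 | 360 |

The $\binom73=35$ ballot sequences of length 7 are listed below by type and grouped by the number of runs.

| types | values of $M$ | sum |
|---|---|---|
| 8 | 1 | 1 |
| 62, 53, 44 | 28, 56, 70 | 154 |
| 116, 215, 224, 314, 323, 332, 413, 422, 512 | 56, 168, 420, 280, 560, 560, 280, 420, 168 | 2912 |
| 1142, 2132, 3122, 4112, 1133, 2123, 3113, 2222, 3212 | 840, 1680, 1680, 840, 1120, 1680, 1120, 2520, 1680 | 13160 |
| 11114, 31112, 11312, 21113, 11213, 21212, 21122, 11222, 22112 | 1680, 3360, 3360, 3360, 3360, 5040, 5040, 5040, 5040 | 35280 |
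| 211112, 112112, 111122 | 10080, 10080, 10080 | 30240 |
| 1111112 | 20160 | 20160 |

Adding up,
$$b_6=996\qquad\text{and}\qquad b_8=101907.$$

**(3.5) Types $E_7$ and $E_8$.** We can now answer question (B).

**Theorem.** *Let $W$ be of Type $E_7$ or $E_8$. Then $\Psi(W)$ is not strongly Sperner and has no symmetric chain decomposition. More precisely,*

(a) *in Type $E_7$ there is a union of five antichains which exceeds the union of the five largest ranks by at least $276$ elements, and*

(b) *in Type $E_8$ there is a union of six antichains which exceeds the union of the six largest ranks by at least $11214$ elements.*

*Proof.* Adding $L_6$ to $\mathcal T_6$ splits in two each region which meets $L_6$. So by (3.3) and (3.4), in Type $E_7$,
$$a(H_\theta)=t_6+(t_6-2b_6)=3756\qquad\text{and}\qquad a(H_\theta)-r(H_\theta)=3756-3480=276.$$
The regions of the restriction of $\mathcal T_8$ to $L_8$ correspond to the regions of $\mathcal T_8$ which meet $L_8$. So in Type $E_8$,
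$$a(H_\theta)=t_8-2b_8=131168\qquad\text{and}\qquad a(H_\theta)-r(H_\theta)=131168-119954=11214.$$
Statements (a) and (b) follow from Proposition 3.2.

In a symmetric chain decomposition, the chains through the shards of $H_\theta$ would reach $a(H_\theta)$ distinct elements of rank $n-1$, all contained in $H_\theta$. There are at most $r(H_\theta)$ such elements, so no such decomposition exists. ∎

Thus, in these two types, every bijection $\varphi\colon\mathcal D_1\to\mathcal D_{n-1}$ given by Theorem 2.2 must use relations of the weak order which do not hold in the shard intersection order.

*Example.* In Type $E_6$ the two counts are equal. Realizing $E_6$ as the roots orthogonal to $\varepsilon_6-\varepsilon_7$ and $\varepsilon_7-\varepsilon_8$ gives $\mathcal B=\mathcal T_5$. So
$$a(H_\theta)=t_5=332\qquad\text{and}\qquad r(H_\theta)=\frac{2\cdot27\cdot20+2\cdot216\cdot11+720\cdot7+72\cdot15}{36}=332,$$
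and Proposition 3.2 gives no obstruction for this hyperplane.
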